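# The Spectrum of the Matrix Model of Intersecting M5 Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the supersymmetric ground states of the quantum mechanics that Kachru, Oz and Yin proposed for $K$ M5 branes meeting $K'$ M5 branes in 3+1 dimensions. Two complex Fayet–Iliopoulos terms confine the probes to the intersection at every momentum $N$ and remove the six dimensional fields from the refined index. We derive this index in closed form for all $N$, $K$ and $K'$, with and without the deformation. For the intersection we also find every multiplicity and scaling dimension at $N=1$, and at all $N$ when one stack is a single brane. In the latter case the spectrum is that of a boson $O$ and a fermion $\Psi$ subject to $O^2=O\Psi=0$.

## 1 Introduction

Several superconformal theories that arise on branes have no known Lagrangian. Discrete light-cone quantization (DLCQ) offers a definition of some of them by a family of quantum mechanical models, one for each momentum $N$ [2]. For the $(2,0)$ theory, the compactly supported cohomology of instanton moduli space reproduces the chiral primary operators and their dimensions [3].

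Kachru, Oz and Yin [1] extended this program to two stacks of fivebranes with a 3+1 dimensional intersection. They argued for decoupling from the bulk when $N$ is large compared to $K$ and $K'$. From selected branches of the singular moduli space they inferred one freely generating operator, of dimension $K+K'$. The other branches were left out of the count.

A deconstruction of the intersection was later given in [4], and the same matrix equations reappeared as Nekrasov's folded instantons [5]. Their equivariant partition functions and localized cohomology are now well understood [5, 6, 7]. Refined counts are available for a single stack [8]. Localization, however, sees only one Young diagram for each fivebrane, just as for separated branes. To our knowledge the states specific to the intersection have not been counted.

In this paper we count them, keeping every branch. Let $t$ measure momentum and let $q$ be the parameter of the refined index defined in §2. For the undeformed model the index is

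$$F_{K,K'}={\cal Z}_K\,{\cal Z}_{K'}\,R_{K,K'},\qquad {\cal Z}_K=\prod_{n\ge1}\prod_{i=1}^K\frac1{1-q^it^n},\tag{1.1}$$

where ${\cal Z}_K$ counts the operators of $K$ parallel fivebranes. With both complex Fayet–Iliopoulos (FI) terms on, the index is $R_{K,K'}$ alone. This factor is a sum over partitions,

$$R_{K,K'}=\sum_\lambda(-t)^{|\lambda|}\,t^{n(\lambda')}q^{n(\lambda)}\,\frac{(q^K)_\lambda\,(q^{K'})_\lambda}{c_\lambda\,c'_\lambda}.\tag{1.2}$$

Here $\lambda'$ is the transpose, $n(\lambda)=\sum_i(i-1)\lambda_i$, and, with products over the boxes $(i,j)$ of $\lambda$,

$$(u)_\lambda=\prod(1-u\,t^{j-1}q^{1-i}),\quad c_\lambda=\prod(1-t^{\rm arm}q^{{\rm leg}+1}),\quad c'_\lambda=\prod(1-t^{{\rm arm}+1}q^{\rm leg}).$$

For $K=1$ we go beyond the index. The number of intersection states of momentum $N$ and dimension $D$ is the coefficient of $t^Ny^D$ in

$$P_{1,K'}=\sum_{j\ge0}\frac{y^{2K'j}\,t^{j^2}}{(t;t)_j}\prod_{n>j}(1+yt^n),\tag{1.3}$$

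where $(u;t)_j=\prod_{i=0}^{j-1}(1-ut^i)$.

In §2 we recall the model and define its states. In §3 we study decoupling and prove (1.1). In §4 we find the spectrum at $N=1$ and derive (1.3) and (1.2). In §5 we revisit the conditions that [1] placed on a DLCQ spectrum. In §6 we discuss what remains open.

## 2 The Probe and Its States

### 2.1 The Probe

The probe is a $U(N)$ quantum mechanics with four supercharges. Its adjoint chiral fields are $Z=\Phi_{12}$, which gives positions along the intersection, and $X=\Phi_{34}$, $Y=\Phi_{56}$. The quarks $Q,\tilde Q$ are $K\times N$ and $N\times K$ matrices, and $Q',\tilde Q'$ are the same with $K'$ flavors. The superpotential of [1] is

$$W={\rm tr}\,Z[X,Y]+{\rm tr}\,QY\tilde Q+{\rm tr}\,Q'X\tilde Q'+\zeta\,{\rm tr}\,Y+\zeta'\,{\rm tr}\,X.\tag{2.1}$$

The two stacks enter symmetrically, so we take $1\le K\le K'$.

With a real FI term, the D-term equations are equivalent to a stability condition: ${\bf C}^N$ must be generated by $X,Y,Z$ from the images of $\tilde Q$ and $\tilde Q'$. Stable configurations modulo $GL_N$ form a smooth variety ${\cal X}_N$ of complex dimension

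$$d_N=2N^2+2N(K+K').$$

For all $\zeta,\zeta'$, the function $W$ has weight one under $(X,Y,Z)\to(sX,sY,s^{-1}Z)$.

### 2.2 The States

The critical locus of $W$ is singular, so we work with the pair $({\cal X}_N,W)$. For a function $f$ of weight one on a variety ${\cal V}$, put

$$H^*_c({\cal V};f)=H_c^*(\{{\rm Re}\,f\ge0\},{\bf Q}).$$

For smooth ${\cal V}$ this is dual to the relative cohomology that describes Landau–Ginzburg ground states [9]. The states of momentum $N$ and dimension $D$ are

$${\cal H}_N^D=H_c^{D+d_N}({\cal X}_N;W).\tag{2.2}$$

When massive fields can be integrated out to leave a smooth space ${\cal M}$, this becomes the rule $D=\deg-\frac12\dim_{\bf R}{\cal M}$ of [1, 3]. We assume their dictionary between such classes and chiral primaries. The derivations below concern (2.2) and do not depend on that dictionary.

We use three standard properties [10, 11].

**(a)** The groups $H_c^*({\cal V};f)$ carry mixed Hodge structures, and so are filtered by Hodge weight $w$. The Künneth formula holds. A closed subvariety and its complement give a long exact sequence that respects $w$.

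**(b)** Suppose ${\cal V}$ is a rank $r$ affine bundle and $f$ is affine linear on the fibers. Fibers on which $f$ is not constant drop out, because a closed half-space has no compact cohomology. The result is the cohomology of the rest of the base, with degree and weight raised by $2r$.

**(c)** The character $\sum(-1)^{\deg}q^{w/2}$ is that of $f^{-1}(0)$ minus that of $f^{-1}(1)$. Let $\psi$ be a nontrivial additive character of ${\bf F}_q$. By Katz's theorem [12], the character equals $\sum_{{\cal V}({\bf F}_q)}\psi(f)$ whenever this sum is a polynomial in $q$.

The refined index $F_{K,K'}$ is the sum over $N$ of $t^Nq^{-d_N/2}$ times the character of ${\cal H}_N$. At $\zeta=\zeta'=0$ it is the motivic Donaldson–Thomas series of the model.

## 3 Decoupling of the Probe

### 3.1 The Classical Vacua

The F-term equations include

$$[X,Y]=0,\qquad [Z,X]+\tilde QQ+\zeta=0,\qquad Y\tilde Q=0.$$

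Multiply the second equation by $Y^k$, with $k\ge1$, and take the trace. The other two equations give $\zeta\,{\rm tr}\,Y^k=0$. So $Y$ is nilpotent if $\zeta\ne0$, and likewise $X$ is nilpotent if $\zeta'\ne0$.

In a vacuum, each vector multiplet scalar commutes with $X$ and $Z$ and annihilates $\tilde Q$. The same trace shows that it is nilpotent. Being hermitian, it vanishes.

Thus for $\zeta\zeta'\neq0$ and any $N,K,K'$, every vacuum has all the probes at the intersection, and there is no Coulomb branch. The complex FI terms were rejected in [1] because they conflict with $X=Y=0$ at large $N$. But the positions of the probes are the eigenvalues of $X$ and $Y$, and these do vanish.

### 3.2 The Index

We next show that the deformation removes exactly the six dimensional factors. Work over ${\bf F}_q$, with characteristic larger than the order in $t$ under consideration and $\zeta,\zeta'\in\{0,1\}$. Put $a=q^K$ and $b=q^{K'}$.

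Let $S_{K,K'}$ be the sum of $t^Nq^{-d_N/2}\psi(W)/|GL_N|$ over all $N$ and all configurations, stable or not. Summing over $Z,Q,Q'$ imposes $[X,Y]=Y\tilde Q=X\tilde Q'=0$ and cancels the factor $q^{-d_N/2}$. Hence

$$S_{K,K'}=\sum_N\frac{t^N}{|GL_N|}\sum_{[X,Y]=0}a^{\dim\ker Y}\,b^{\dim\ker X}\,\psi(\zeta\,{\rm tr}\,Y+\zeta'\,{\rm tr}\,X).\tag{3.1}$$

We remove the unstable configurations as in [11]. Let $U$ be the subspace generated from $\tilde Q$ and $\tilde Q'$, of dimension $n$ and codimension $m$. The adjoint fields are block triangular. The superpotential is the sum of that of a stable configuration on $U$ and that of a flavorless configuration on the quotient.

The $3nm$ off-diagonal entries are free, and so are the $(K+K')m$ remaining entries of $Q$ and $Q'$. The number of choices of $U$, divided by $|GL_N|$, is $q^{-nm}/(|GL_n||GL_m|)$. Since $d_N/2=d_n/2+m^2+2nm+(K+K')m$, we obtain

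$$S_{K,K'}=F_{K,K'}\,S_{0,0}.\tag{3.2}$$

A commuting pair splits canonically into four summands, according to whether each of $X$ and $Y$ is nilpotent or invertible. So (3.1) is a product of four series. Only the series with both matrices nilpotent depends on both $a$ and $b$, and it does not involve $\zeta$ or $\zeta'$. The other three cancel in the ratio

$$R_{K,K'}:=\frac{S_{K,K'}S_{0,0}}{S_{K,0}S_{0,K'}}=\frac{F_{K,K'}}{F_{K,0}F_{0,K'}}.\tag{3.3}$$

This ratio is therefore independent of the FI parameters.

If $\zeta'\ne0$, the shift $X\to X+c$ in the model with $K'=0$ changes $W$ by $Nc\zeta'$. Thus $F_{K,0}=1$. Similarly $F_{0,K'}=1$ if $\zeta\neq0$. With both terms on, $F_{K,K'}=R_{K,K'}$.

For $\zeta=\zeta'=0$, let $T(a,b)$ be the part of (3.1) with $Y$ nilpotent. The part with $Y$ invertible does not depend on $a$, so

$$F_{K,0}=\frac{T(a,1)}{T(1,1)},\qquad R_{K,K'}=\frac{T(a,b)/T(1,b)}{T(a,1)/T(1,1)}.\tag{3.4}$$

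Let $M_\lambda$ be the ${\bf F}_q[Y]$-module of Jordan type $\lambda$. Let $\ell(\lambda)$ be the number of parts of $\lambda$, and $m_i$ the number equal to $i$. Then

$$|{\rm Aut}\,M_\lambda|=v_\lambda\,|{\rm End}\,M_\lambda|,\qquad v_\lambda=\prod_i(q^{-1};q^{-1})_{m_i}.$$

Euler's identity gives

$$T(a,1)=\sum_\lambda \frac{a^{\ell(\lambda)}t^{|\lambda|}}{v_\lambda}=\prod_{n\ge1}\frac1{(at^n;q^{-1})_\infty}.$$

Hence $F_{K,0}={\cal Z}_K$. This proves (1.1), with $R_{K,K'}$ still to be evaluated.

## 4 Ground states and chiral primary operators

Unless stated otherwise, both complex FI terms are now nonzero.

### 4.1 The case $N=1$

Here $W=Y(Q\tilde Q+\zeta)+X(Q'\tilde Q'+\zeta')$. By (b), we are left with the compact cohomology of

$${\cal M}={\bf C}\times\{Q\tilde Q=-\zeta,\ Q'\tilde Q'=-\zeta'\}/{\bf C}^*.$$

This space is smooth, of complex dimension $2(K+K')-2$. It is homotopy equivalent to $(S^{2K-1}\times S^{2K'-1})/U(1)$, which is an $S^{2K'-1}$ bundle over ${\bf CP}^{K-1}$. The Euler class vanishes because $K\le K'$.

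By Poincaré duality, a class of degree $i$ gives $D=2(K+K')-2-i$. There are $K$ fermionic and $K$ bosonic operators, of dimensions

$$D=1,3,\dots,2K-1\qquad\text{and}\qquad D=2K',2K'+2,\dots,2(K+K'-1).\tag{4.1}$$

These states are also present at $\zeta=\zeta'=0$. In that case, integrating out $Z,Q,Q'$ leaves the locus $Y\tilde Q=X\tilde Q'=0$ in ${\bf C}^2\times{\bf CP}^{K+K'-1}$, with $D$ equal to the degree. It consists of a closed ${\bf CP}^{K+K'-1}$ and an open part ${\bf C}^*\times({\bf CP}^{K-1}\sqcup{\bf CP}^{K'-1})$.

The connecting map of (a) is restriction to the two linear subspaces. Its cokernel and kernel give the two lists in (4.1). The class in $H^2_c({\bf C}^*)$ supplies the remaining states, $D=2,\dots,2K$ and $D=2,\dots,2K'$, which belong to the two $(2,0)$ theories.

For $K=K'=1$, the dimensions in (4.1) are 1 and 2. These two classes were noticed in [1] for the deformed model at $N=1$. For larger stacks, the value $K+K'$ of [1] came from loci on which half of the quarks vanish. At $N=1$ those loci are proper subsets of a component of dimension $2(K+K'-1)$.

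### 4.2 The case $K=1$

We now derive (1.3), rescaling $\zeta$ and $\zeta'$ to 1.

**Reduction to Calogero–Moser space.** Consider the unstable stratum with $\dim U=n<N$. Translate $Y$ by a matrix that vanishes on $U$ and acts as a scalar $c$ on the quotient. This changes $W$ by $c(N-n)$, so the stratum does not contribute, by (b).

We may therefore drop stability and use $GL_N$-equivariant cohomology. Integrating out $Y$ and $Q'$ imposes

$$[Z,X]+\tilde QQ+1=0,\qquad X\tilde Q'=0.$$

The group acts freely on the solutions of the first equation. The quotient is the Calogero–Moser space ${\cal C}$, which is smooth of dimension $2N$ [13]. Let ${\cal E}\to{\cal C}$ be the space obtained by including $\tilde Q'$. Then

$${\cal H}_N^D=H_c^{D+2N}({\cal E};{\rm tr}\,X).\tag{4.2}$$

Over the locus ${\cal C}_j$ where $\dim\ker X=j$, the space ${\cal E}$ is a vector bundle of rank $K'j$. We will compute the cohomology of each ${\cal C}_j$ and then assemble the pieces.

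**The fibers of the eigenvalue map.** Let $\pi:{\cal C}\to{\rm Sym}^N{\bf C}$ record the eigenvalues of $X$, and let $d(\lambda)$ be the number of diagonal boxes of $\lambda$. We need three known facts.

1. If the eigenvalues lie in disjoint clusters, $X$ is block diagonal and the off-diagonal blocks of $Z$ are determined. So ${\cal C}$ factorizes into one Calogero–Moser space for each cluster [13].

2. The fiber $\pi^{-1}(0)$ is a disjoint union of closed cells $\Omega_\lambda\cong{\bf C}^N$ with $|\lambda|=N$. The action $(X,Z)\to(s^{-1}X,sZ)$ contracts $\Omega_\lambda$ to a fixed point. At that point $X$ has $d(\lambda)$ Jordan blocks, and the weights on the color space are the contents of $\lambda$, up to transposition [13, 15, 16]. A general fiber is a disjoint union of products $\Omega_{\vec\mu}=\prod_i\Omega_{\mu^i}$.

3. The functions on ${\cal C}$ form the center of the rational Cherednik algebra ${\sf H}={\bf C}[z]\otimes{\bf C}S_N\otimes{\bf C}[x]$, and ${\sf H}$ is Morita equivalent to this center [14]. Let $p\in{\bf C}^N$ have stabilizer $S_p$. The Verma module ${\sf H}\otimes_{{\bf C}[x]\rtimes S_p}\vec\mu$, with $x$ acting on $\vec\mu$ as $p$, corresponds to the structure sheaf of the cell $\Omega_{\vec\mu}$ over $p$ [15].

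We first show that $\dim\ker X=d(\lambda)$ on all of $\Omega_\lambda$. Trivialize the color bundle equivariantly over the cell as $\bigoplus_cV_c$, graded by content, so that $\dim V_0=d(\lambda)$. The block of $X$ from $V_c$ to $V_{c'}$ scales as $s^{c'-c-1}$. It must vanish if $c'\le c$, because the coordinates of the cell have positive weights.

Thus $X$ maps $V_{\ge0}$ into $V_{\ge1}$, and $\dim\ker X\ge d(\lambda)$. Semicontinuity at the fixed point gives the opposite inequality. It follows that ${\cal C}_j$ meets each fiber in those cells whose partition at eigenvalue zero has $d=j$.

**Splitting a cluster.** Since the fibers are unions of affine spaces, the only nonzero direct image is ${\cal F}=R^{2N}\pi_!{\bf Q}$. Its stalks have one basis vector for each cell. We identify the vector of $\Omega_{\vec\mu}$ with the product of Schur functions $\bigotimes_i s_{\mu^i}$. Let $\Lambda$ be the ring of symmetric functions. We claim that when a cluster splits, the map between stalks is the coproduct of $\Lambda$.

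Exchanging $X$ and $Z$ gives cells $\Omega'_\lambda$. They correspond to the right modules $\nabla_\lambda=\lambda\otimes_{{\bf C}[z]\rtimes S_N}{\sf H}=\lambda\otimes{\bf C}[x]$. Each $\Omega'_\lambda$ is finite over ${\rm Sym}^N{\bf C}$, so its cycle class is a global section of ${\cal F}$.

The components of this section are the intersection numbers $\Omega'_\lambda\cdot\Omega_{\vec\mu}$. Both cells are smooth and they meet in finitely many points. By Morita equivalence,

$$\Omega'_\lambda\cdot\Omega_{\vec\mu}=\dim\left(\nabla_\lambda\otimes_{{\bf C}[x]\rtimes S_p}\vec\mu\right)=\dim\left(\lambda\otimes_{S_p}\vec\mu\right).$$

This is a Littlewood–Richardson coefficient, as in the related computation of [15]. So the section equals $s_\lambda$ at the origin, and equals the iterated coproduct of $s_\lambda$ elsewhere. Translation invariance and fact 1 extend the claim to every cluster.

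The direct image ${\cal F}_j$ from ${\cal C}_j$ is the subquotient of ${\cal F}$ obtained by keeping only $d(\lambda)=j$ at eigenvalue zero.

**Restriction to a half-line.** Order the eigenvalues, and stratify ${\bf C}^N$ by the hyperplanes $x_a=x_b$ and $x_a=0$. Over each stratum, ${\cal C}_j$ becomes a product of the stratum with finitely many copies of ${\bf C}^N$. The pullback of ${\cal F}_j$ is therefore built, by finitely many exact triangles, from constant sheaves on intersections $L$ of these hyperplanes.

If $L\ne0$, then $L\cap\{{\rm Re}\sum x_a\ge0\}$ is a closed half-space and $L\cap{\bf R}_{\ge0}^N$ is a closed orthant. Neither has compact cohomology. If $L=0$, both are a point. Taking $S_N$ invariants, we conclude that

$$H_c^{2N+k}({\cal C}_j;{\rm tr}\,X)=H_c^k({\rm Sym}^N{\bf R}_{\ge0},{\cal F}_j).\tag{4.3}$$

Apply the same argument to the varieties lying over the strata. Only $L=0$ contributes, so by (a) the left side of (4.3) is pure of weight $2N$.

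The $k$-dimensional faces of ${\rm Sym}^N{\bf R}_{\ge0}$ consist of a cluster at zero, possibly empty, followed by $k$ nonempty clusters. The cellular differential splits one cluster by the coproduct. The dual complex is therefore a bar complex, as in the related constructions of [17].

Explicitly, let $I_j\subset\Lambda$ be the ideal spanned by the $s_\lambda$ with $d(\lambda)\ge j$. Then (4.3) is dual to the degree $N$ part of

$${\rm Tor}_k^\Lambda(I_j/I_{j+1},{\bf Q}).\tag{4.4}$$

**Evaluation.** Map the power sums $p_n\in\Lambda$ to $p_n(u)-p_n(v)$, where $u$ and $v$ are two sets of $j$ variables. This kills $s_\lambda$ if $d(\lambda)>j$. If $d(\lambda)=j$, let $\alpha$ and $\gamma$ be the parts of $\lambda$ to the right of and below its $j\times j$ square. Then [18, I.3 Ex. 23]

$$s_\lambda\ \mapsto\ \pm\prod_{a,b}(u_a-v_b)\;s_\alpha(u)\,s_{\gamma'}(v).$$

So $I_j/I_{j+1}$ is the ring $B$ of polynomials symmetric in $u$ and in $v$, shifted in degree by $j^2$. The group (4.4) is the Koszul homology of the sequence $p_n(u)-p_n(v)$, $n\ge1$, on $B$.

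The first $j$ terms are part of a system of polynomial generators of $B$. The quotient by them is the ring of symmetric polynomials in $u$, and on it all later terms vanish. The homology is that ring tensored with an exterior algebra, which has one generator with $k=1$ for each $n>j$. Its Poincaré series is

$$\frac{t^{j^2}}{(t;t)_j}\prod_{n>j}(1+yt^n).$$

Finally, the part of ${\cal E}$ over ${\cal C}_j$ has the same cohomology, raised in degree by $2K'j$ and pure of weight $2N+2K'j$. These weights differ for different $j$, so all the connecting maps in (a) vanish. By (4.2) we have $D=2K'j+k$, and (1.3) follows.

### 4.3 The general $K,K'$ case

To prove (1.2) we evaluate (3.4). Let $g^\lambda_\mu$ be the number of submodules of type $\mu$ in $M_\lambda$. By duality it is also the number of quotients of that type. Sorting the endomorphisms $X$ by the type of their image gives

$$T(a,b)=\sum_{\lambda,\mu}t^{|\lambda|}a^{\ell(\lambda)}b^{|\lambda|-|\mu|}\,(g^\lambda_\mu)^2\,\frac{|{\rm Aut}\,M_\mu|}{|{\rm Aut}\,M_\lambda|}.$$

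Let ${\sf P}_\lambda$ and ${\sf Q}_\lambda=v_\lambda{\sf P}_\lambda$ be the Hall–Littlewood functions with parameter $q^{-1}$, and let $\rho=(1,q^{-1},q^{-2},\dots)$. From [18, II.1, III.2 Ex. 1, III.3, III.5],

$$|{\rm Aut}\,M_\lambda|=q^{|\lambda|+2n(\lambda)}v_\lambda,\qquad g^\lambda_\mu=q^{n(\lambda)-n(\mu)}{\sf Q}_{\lambda/\mu}(\rho),\qquad {\sf P}_{\lambda/\mu}=\frac{v_\mu}{v_\lambda}{\sf Q}_{\lambda/\mu}.$$

With $\beta=b/q$, this yields

$$T(a,b)=\sum_{\lambda,\mu}t^{|\lambda|}q^{K\ell(\lambda)}\,{\sf Q}_{\lambda/\mu}(\beta\rho)\,{\sf P}_{\lambda/\mu}(\rho).\tag{4.5}$$

Sums of this kind define periodic Hall–Littlewood measures, and can be treated with free fields [19]. Write $\partial_n=\partial/\partial p_n$ and introduce

$$\Gamma_-=e^{\sum\beta^np_n/n},\qquad \Gamma_+=e^{\sum\partial_n/(1-q^{-n})},\qquad \eta(z)=e^{\sum(1-q^n)z^np_n/n}\,e^{-\sum z^{-n}\partial_n}.$$

The matrix elements of $\Gamma_-$ and $\Gamma_+$ in the basis ${\sf P}_\lambda$ are the two skew functions in (4.5). The zero mode of $\eta$ is Macdonald's operator in the Hall–Littlewood limit, and $\eta_0{\sf P}_\lambda=q^{\ell(\lambda)}{\sf P}_\lambda$ [20]. Thus

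$$T(a,b)={\rm Tr}_\Lambda\left(t^{\deg}\,\eta_0^K\,\Gamma_-\Gamma_+\right).$$

We normal order this product. For each oscillator we then use

$${\rm Tr}\left(u^{p\partial}e^{Ap}e^{C\partial}\right)=\frac1{1-u}\exp\frac{ACu}{1-u},$$

with $u=t^n$. Writing CT for the constant term in $z_1,\dots,z_K$, we find

$$\frac{T(a,b)}{T(1,b)}={\rm CT}\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}\;\prod_{i,j}\frac{(tz_i/z_j;t)_\infty}{(qtz_i/z_j;t)_\infty}\;\prod_i(qtz_i;t)_\infty(\beta/z_i;t)_\infty.\tag{4.6}$$

At each order in $t$ this is a polynomial in $q$ and $\beta$, so we may now treat $q$ as a formal variable.

Symmetrize the first product using the identity [18, III.1]

$$\sum_{w\in S_K}w\prod_{i<j}\frac{1-qz_i/z_j}{1-z_i/z_j}=\prod_{i=1}^K\frac{1-q^i}{1-q},$$

and rescale $z_i\to\beta z_i$. Up to a factor independent of $b$, (4.6) becomes $\langle\prod_i(btz_i;t)_\infty(1/z_i;t)_\infty\rangle$, where

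$$\langle f\rangle={\rm CT}\left[f\prod_{i\ne j}\frac{(z_i/z_j;t)_\infty}{(qz_i/z_j;t)_\infty}\right].$$

By (3.4), we divide by the value at $b=1$:

$$R_{K,K'}=\frac1{\langle\Theta\rangle}\left\langle\Theta\prod_i\frac{(btz_i;t)_\infty}{(tz_i;t)_\infty}\right\rangle,\qquad\Theta=\prod_i(tz_i;t)_\infty(1/z_i;t)_\infty.\tag{4.7}$$

The measure in $\langle\cdot\rangle$ is that of the Macdonald polynomials ${\cal P}_\lambda(z)$, with $(t,q)$ in place of the usual $(q,t)$. The Cauchy identity and principal specialization [18, VI.4, VI.6] give

$$\prod_i\frac{(btz_i;t)_\infty}{(tz_i;t)_\infty}=\sum_\lambda t^{|\lambda|}\,\frac{q^{n(\lambda)}(b)_\lambda}{c'_\lambda}\,{\cal P}_\lambda(z).$$

By Jacobi's triple product, $\Theta$ is proportional to $\prod_i\sum_m(-1)^mt^{m(m-1)/2}z_i^{-m}$. This is the Gaussian of Cherednik's Macdonald–Mehta theorem [21], which in these variables states that

$$\frac{\langle\Theta\,{\cal P}_\lambda\rangle}{\langle\Theta\rangle}=(-1)^{|\lambda|}t^{n(\lambda')}q^{-n(\lambda)}\,{\cal P}_\lambda(1,q,\dots,q^{K-1})=(-1)^{|\lambda|}t^{n(\lambda')}\frac{(a)_\lambda}{c_\lambda}.$$

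Substituting both formulas in (4.7) proves (1.2). At each order in $t$, the sum in (c) is an integer-valued rational function of $q$. It is thus a polynomial, as (c) requires.

There are three checks on this result. First, the derivation treated the two stacks differently, yet (1.2) is symmetric in $K$ and $K'$.

Second, writing $R_{K,K'}=1+r_1t+r_2t^2+\cdots$, we have

$$r_1=\frac{(a-1)(b-1)}{q-1},\qquad r_2=r_1+\frac{(a-1)(a-q)(b-1)(b-q)}{(q^2-1)(q^2-q)}.\tag{4.8}$$

The same values follow from (3.3) by listing the commuting nilpotent pairs of size at most two. Their series is

$$1+\frac{ab}{q-1}\,t+\left[\frac{a^2b^2}{(q^2-1)(q^2-q)}+\frac{ab\,(a+b+q-1)}{q(q-1)}\right]t^2+\cdots.$$

Third, for $K=1$ only one-row diagrams contribute, and the $q$-binomial theorem gives

$$R_{1,K'}=\sum_k(-1)^kt^{k(k+1)/2}\frac{(b;t)_k}{(t;t)_k}=\sum_j\frac{b^jt^{j^2}}{(t;t)_j}\prod_{n>j}(1-t^n).$$

This agrees with the weights and degrees found independently in §4.2.

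Every term of (1.2) with $\lambda\neq\emptyset$ vanishes at $q=1$. Its numerator has a zero of order at least $2\ell(\lambda)$, while its denominator has one of order $\ell(\lambda)$. So $R_{K,K'}=1$ at $q=1$, which explains why a count of fixed points misses these states.

## 5 General conditions on the spectrum

One of the conditions proposed in [1] for a spacetime interpretation is that the states be freely generated by the momentum modes of the $N=1$ operators. At the level of the index this would require

$$r_2-r_1=\tfrac12\left(r_1(q)^2+r_1(q^2)\right).$$

The right side has degree $2K+2K'-2$ in $q$. By (4.8), the left side has degree at most $2K+2K'-4$. The refined index therefore fails the condition for all $K,K'\ge1$.

For $K=1$ the failure has a simple form. Take a boson $O(z)=\sum_{n\ge1}O_nz^n$ of dimension $2K'$ and a fermion $\Psi(z)=\sum_{n\ge1}\Psi_nz^n$ of dimension 1, where $n$ is the momentum. Impose, at each order in $z$,

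$$O(z)^2=0,\qquad O(z)\Psi(z)=0.\tag{5.1}$$

We count the resulting algebra by the method of [22]. A linear functional on products of $j$ bosons and $m$ fermions is encoded in the polynomial $\langle O(z_1)\cdots O(z_j)\Psi(w_1)\cdots\Psi(w_m)\rangle$. The statistics and the relations (5.1) hold precisely when this polynomial equals

$$\prod_a z_a\prod_b w_b\prod_{a<a'}(z_a-z_{a'})^2\prod_{b<b'}(w_b-w_{b'})\prod_{a,b}(z_a-w_b)$$

times a polynomial symmetric in each set of variables. The character of the algebra is therefore

$$\sum_{j,m}\frac{y^{2K'j+m}\;t^{j^2+jm+m(m+1)/2}}{(t;t)_j(t;t)_m}.$$

Summing over $m$ by Euler's identity gives exactly (1.3). As a space graded by momentum and dimension, the spectrum consists of the modes of two operators obeying (5.1).

These relations are local along the light-like circle. So the condition of [1] should be relaxed to allow chiral rings with relations.

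We also obtain a bound for larger stacks. Divide the primed flavors into $K$ nonempty groups, of sizes $K'_i$. Let the $i$-th factor of $U(1)^K$ rotate the $i$-th group together with the $i$-th unprimed flavor. The fixed locus in ${\cal X}_N$ is a disjoint union of products of the models $(1,K'_i)$, and $W$ is additive on these products.

The total cohomology of a space is at least as large as that of the fixed locus of a torus. At $y=1$, Euler's identity turns (1.3) into $\prod_n(1+t^n)(1+t^{2n-1})$. Hence, coefficient by coefficient,

$$\sum_Nt^N\dim{\cal H}_N\ \ge\ \prod_{n\ge1}\left[(1+t^n)(1+t^{2n-1})\right]^K.\tag{5.2}$$

The number of intersection states thus grows with the size of the smaller stack.

## 6 Discussion

The matrix model of [1] has an exactly computable intersection sector at every momentum. It contains $2\min(K,K')$ operators at $N=1$, and its refined index is (1.2). The sum (3.1) is a relative of the Cohen–Lenstra and Quot series of a node [23]. It differs from them in that our modules live on the whole plane, and only the quarks are tied to the two axes.

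The results have three limits.

First, (1.1) is an identity of indices. Beyond $N=1$ we do not claim that the undeformed state space is a tensor product of bulk and intersection spaces.

Second, in the deformed model (2.2) can include states supported at infinity in field space, so it need not be the cohomology of the classical vacua. Equation (3.3) shows that its index is nevertheless the one inherited from the scale invariant model.

Third, for $K\ge2$ and $N\ge2$ we have found the index and the bound (5.2), but not the individual multiplicities. We conjecture that these follow from (1.2) by replacing $(-1)^{|\lambda|}(q^{K'})_\lambda$ with $\prod_{(i,j)\in\lambda}(y+q^{K'+1-i}t^{j-1})$ and setting $q=y^2$. This agrees with (1.3) and (4.1), but we have not proved it in general.
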